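\documentclass{amsproc}

\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Tight and Topological Separations of Thickness from Geometric Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eppstein showed that the incidence graph of the triples of an $n$-element set has thickness at most three and unbounded geometric thickness, and asked for the rate of growth. We prove that it is $\Theta(n^{1/3})$, and $\Theta(n^{1-2/k})$ for $k$-element subsets. The lower bound does not depend on straightness: if edges may be curves, any two of which meet at most $s$ times, then the optimal number of layers is $\Theta(1+(n^{k-2}/s)^{1/k})$. We also show that every simple drawing of a random $5$-regular graph needs polynomially many layers and has polynomially many pairwise crossing edges, although three layers suffice for an unrestricted drawing.
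\end{abstract}

\maketitle

\section{Introduction and Main Results}

A {\em layered drawing} of a graph places each vertex at one point of the plane, joins adjacent vertices by curves, and distributes the curves among layers so that curves in a common layer never cross. The number of layers needed depends on which curves are allowed. We compare three conventions:

\begin{enumerate}
\item
Arbitrary curves give the {\em thickness} $\theta(G)$, which equals the least number of planar graphs whose union is $G$~\cite{Hal,Kai}.

\item
Requiring every two edges to have at most $s$ points in common, endpoints included, gives a parameter that we denote by $\theta_s(G)$. Drawings with $s=1$ are the {\em simple} drawings of topological graph theory, and we call $\theta_1(G)$ the {\em simple thickness}.

\item
Requiring every edge to be a line segment gives the {\em geometric thickness} $\bar\theta(G)$~\cite{DEH,Kai}.
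\end{enumerate}

Thus $\theta(G)\le\theta_s(G)\le\theta_1(G)\le\bar\theta(G)$. Let $G_k(n)$ be the bipartite graph that joins each $k$-element subset of an $n$-element set to its $k$ elements. It is a union of $k$ star forests, so its thickness is at most $k$. Eppstein observed that $G_2(n)$ has geometric thickness at most two~\cite{Epp01}, and proved that $\bar\theta(G_3(n))$ tends to infinity~\cite{Epp04}. His proof applies Ramsey's theorem repeatedly and gives an extremely slowly growing lower bound, while his upper bound is $\lceil(n-2)/2\rceil$. The first of his open questions asks for the true rate of growth. We know of no later improvement to either bound.

Bar\'at, Matou\v sek, and Wood~\cite{BMW} found a second separation. By counting order types, they showed that for $\Delta\ge9$ some $\Delta$-regular graphs with $N$ vertices have geometric thickness $N^{1/2-4/\Delta-o(1)}$ or more. In the other direction, geometric thickness is at most two for graphs of maximum degree four~\cite{DEK}, and at most four for $2$-degenerate graphs~\cite{JRRS}. Both separations rely on the geometry of straight lines, and neither says anything about $\theta_1$.

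In this paper we answer Eppstein's question, and show that the obstruction is topological. Layered drawings of these graphs become expensive as soon as edges are forbidden to cross each other many times.

\begin{theorem}
\label{thm:main}
Fix $k\ge3$. For all $n\ge k$ and $s\ge1$,
\[
\bar\theta(G_k(n))=\Theta\bigl(n^{1-2/k}\bigr)
\qquad\text{and}\qquad
\theta_s(G_k(n))=\Theta\Bigl(1+\bigl(n^{k-2}/s\bigr)^{1/k}\Bigr),
\]
with constants depending only on $k$. In particular, the simple thickness and the geometric thickness of $G_3(n)$ both have order $n^{1/3}$.
\end{theorem}

\begin{proof}
In a graph with $\theta_s\le t$, only $O(st^kn^2)$ of the $k$-element subsets of a given set of $n$ vertices can be neighborhoods of other vertices (Lemma~\ref{lem:traces}). In $G_k(n)$ all $\binom nk$ of them are. This gives the lower bound on $\theta_s$, and its case $s=1$ gives the lower bound on $\bar\theta$. Matching drawings are constructed in Lemmas~\ref{lem:straight} and~\ref{lem:curved}.
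\end{proof}

The same obstruction occurs in graphs of bounded degree. Logarithms in this paper are binary.

\begin{theorem}
\label{thm:regular}
There is a constant $c>0$ such that, for each fixed $\Delta\ge5$, almost every $\Delta$-regular graph $G$ with $N$ vertices satisfies
\[
\theta_s(G)\ge\frac{c\,N^{1/4-1/\Delta}}{\sqrt s\,\log N}\qquad\text{for all }s\ge1.
\]
\end{theorem}

\begin{proof}
A graph that violates the inequality has a vertex partition in which nearly all edges run between a few pairs of parts (Lemma~\ref{lem:quotient}). Almost no $\Delta$-regular graph has such a partition (Lemma~\ref{lem:count}).
\end{proof}

By~\cite{DEK}, degree five is the least possible here. Since $5$-regular graphs have thickness at most three~\cite{Hal}, they can be drawn with no four pairwise crossing edges; that is, they are {\em $4$-quasi-planar}. Simplicity is known to affect the maximum number of edges of quasi-planar graphs~\cite{AT}. Theorem~\ref{thm:regular} shows that it can destroy quasi-planarity altogether.

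\begin{corollary}
\label{cor:quasi}
For every $s$ there is a $\delta>0$ such that almost every $5$-regular graph with $N$ vertices has the following property. Each of its drawings in which any two edges meet at most $s$ times contains $N^\delta$ pairwise crossing edges.
\end{corollary}

\begin{proof}
Fox and Pach~\cite{FP} proved that $e$ curves, with at most $s$ common points per pair and no $q$ pairwise intersecting members, can be partitioned into at most $(c_s\log e/\log q)^{c'\log q}$ families of disjoint curves. Here $c'$ is absolute and $c_s$ depends only on $s$. Apply this to the edges, slightly shortened at both ends, with $q=\lceil N^\delta\rceil$. For large $N$ the number of families is at most $N^{2c'\delta\log(2c_s/\delta)}$. For small $\delta$ this is less than $N^{1/30}$, contradicting Theorem~\ref{thm:regular}.
\end{proof}

These results do not follow from straight-line bounds by redrawing, because simple thickness and geometric thickness are themselves separated.

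\begin{theorem}
\label{thm:straighten}
There are graphs with simple thickness at most $40$ and arbitrarily large geometric thickness.
\end{theorem}

\begin{proof}
For infinitely many $N$, at least $N^{5N-o(N)}$ labeled $N$-vertex graphs have simple thickness at most $40$ (Lemma~\ref{lem:many}). At most $472^{tN}N^{4N+o(N)}$ labeled $N$-vertex graphs have geometric thickness at most $t$~\cite{BMW}.
\end{proof}

The remaining sections prove the lemmas quoted above. Both lower bounds come from the clustering lemma of the next section.

\section{Clustering the Vertices of a Drawing}

In all our drawings, edges are simple arcs that avoid the vertices other than their endpoints, and two edges have finitely many common points. A {\em crossing} is a common point other than a shared endpoint. After a homeomorphism of the plane we may take the edges to be polygonal. We may also assume that no three edges share a crossing. To arrange this, replace the edges by slightly perturbed chords in a small disk around the crossing; no pair of edges gains a common point.

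We use the following form of Frederickson's division theorem~\cite{Fre}.

\begin{lemma}[Frederickson]
\label{lem:division}
There is a constant $c_0$ with the following property. Let $\Gamma$ be a planar multigraph with $v$ vertices and maximum degree at most four, and let $1\le\rho\le v$. Then its vertices can be partitioned into connected parts of size at most $\rho$, so that at most $c_0\sqrt\rho$ edges leave each part and at most $c_0v/\sqrt\rho$ edges join different parts.
\end{lemma}

In its usual form, the theorem divides the edges into $O(v/\rho)$ regions, each with at most $\rho$ vertices, of which $O(\sqrt\rho)$ are shared with other regions. To obtain the form above, make each shared vertex a part, and split the rest of each region into connected components. For bounded $\rho$, use single vertices as parts.

The next lemma plays the role for curves that simplicial partitions~\cite{Mat} play for lines.

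\begin{lemma}
\label{lem:cluster}
Let a graph with $e$ edges and no isolated vertices be drawn with $X$ crossings. Let $W$ be a set of its vertices, and let $K$ be an integer with $1\le K\le\abs W$. Then there are pairwise disjoint polygonal trees in the plane such that
\begin{enumerate}
\item the vertices of the graph that lie on the trees are exactly those of $W$;
\item each tree contains between $K$ and $5K$ vertices of $W$;
\item the number $Y$ of pairs consisting of a tree and an edge that meets it satisfies $Y=O\bigl(e+\sqrt{X\abs W/K}\bigr)$, with an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We first turn the drawing into a connected plane multigraph $\Gamma$ of maximum degree four. Make the drawing connected by adding fewer than $e$ auxiliary arcs, which run through faces and end at new vertices of degree three. Make every crossing a vertex. Around each original vertex draw a small circle, and call its intersections with the incident edges {\em ports}. Join the ports into a path along the circle. Delete everything inside the circles, except that each vertex of $W$ is kept, together with its connection to one port.

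Each original edge now has a {\em track}, the path along it between its two ports. Insert $\lambda=1+\lfloor X/e\rfloor$ further vertices of degree two into every track. The resulting multigraph $\Gamma$ has $v\le8e\lambda\le8(X+e)$ vertices.

Put $M=\abs W/K$ and $\rho=\lceil v/M\rceil\le2v/M$, and apply Lemma~\ref{lem:division}. Let $e_Q$ be the number of tracks with a vertex in part $Q$. Such a track either uses an edge leaving $Q$ or lies entirely in $Q$, and at most $\rho/\lambda\le16e/M$ tracks do the latter. Hence
\[
\max_Q e_Q\le c_0\sqrt\rho+16e/M,
\qquad
\sum_Q e_Q\le2c_0v/\sqrt\rho+e.
\]

Choose a rooted spanning tree of $\Gamma$ whose restriction to every part is connected. As long as it contains at least $K$ vertices of $W$, detach a minimal rooted subtree that contains at least $K$ of them. By the degree bound, this subtree contains at most $4K$ of them. Reattach any final remainder to the last subtree detached. This produces at most $M$ trees satisfying (1) and~(2), and deletes fewer than $M$ edges of the spanning tree.

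The number of trees that meet a part $Q$ is at most one more than the number of deleted edges inside $Q$. A tree can meet an original edge only at an endpoint or on its track. Therefore
\[
Y\le2e+\sum_Qe_Q+M\max_Qe_Q=O\bigl(e+\sqrt{vM}\bigr).
\]
Since $v\le8(X+e)$ and $M\le2e$, this proves~(3).
\end{proof}

\section{A Crossing Lemma for Layered Drawings}

The crossing lemma~\cite{ACNS,Lei} says that a simple graph with $n$ vertices and $N\ge4n$ edges has $\Omega(N^3/n^2)$ crossings in every drawing. Pach and T\'oth~\cite{PT} used planar separators to extend this bound to certain drawings of multigraphs. We prove it for layered drawings of hypergraphs, where $N$ can be much larger than $n^2$.

Call the two sides of a bipartite graph {\em hubs} and {\em clients}. We will use a consequence of Euler's formula: a planar bipartite graph with $n$ hubs, in which every client has degree three, has at most $2n$ clients. Indeed, with $a$ clients it has $3a\le2(a+n)$ edges.

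\begin{lemma}
\label{lem:crossing}
Fix $k\ge2$. Consider a bipartite graph with $n$ hubs and $N$ clients, in which the clients have degree $k$ and distinct neighborhoods. Suppose that its edges are partitioned into $k$ classes, each client having one edge in each class. If it is drawn with $X$ crossings, none between two edges of the same class, then
\[
N^3=O\bigl(n^2(X+N)\bigr).
\]
\end{lemma}

\begin{proof}
Let $K=2^k+1$. We may assume that $N\ge K$ and that no hub is isolated. Apply Lemma~\ref{lem:cluster} with $W$ the set of clients. We obtain at least $N/5K$ trees, with $Y=O\bigl(\sqrt{N(X+N)}\bigr)$.

Each tree contains more than $2^k$ clients, and their neighborhoods are distinct. So there is a class whose edges join these clients to at least three different hubs. The same class works for $m\ge N/5kK$ of the trees, say $T_1,\dots,T_m$. Let $Z_i$ be the union of $T_i$ with three edges of this class that lead from its clients to three different hubs.

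Say that $Z_i$ and $Z_j$ {\em conflict} if they share a point other than a hub. The trees are disjoint, and the chosen edges meet each other only at hubs. A conflict therefore requires the tree of one set to meet a chosen edge of the other. Each edge is chosen at most once, so there are at most $Y$ conflicts.

Each $Z_i$ remains connected when its three hubs are removed, so it contains a subdivided $K_{1,3}$ with those hubs as its ends. Sets without conflicts thus give a plane drawing of a bipartite graph with clients of degree three, and there can be at most $2n$ such sets. On the other hand, Tur\'an's theorem provides at least $m^2/(m+2Y)$ sets without conflicts. Hence
\[
m^2\le2n(m+2Y)=O\bigl(n\sqrt{N(X+N)}\bigr).
\]
Since $m=\Omega(N)$, squaring gives the result.
\end{proof}

\begin{lemma}
\label{lem:traces}
Fix $k\ge2$. Let $\theta_s(G)\le t$, and let $A$ be a set of $n$ vertices of $G$. Then $O(st^kn^2)$ of the $k$-element subsets of $A$ occur as the set of neighbors in $A$ of a vertex outside $A$.
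\end{lemma}

\begin{proof}
Suppose that $R$ subsets occur, and choose one vertex for each. List the $k$ edges from each chosen vertex to $A$ in any order, and record the sequence of their layers. Some sequence is recorded $N\ge R/t^k$ times. Keep only these $N$ vertices and their edges to $A$, and classify the edges by their positions in the lists. Each class lies in one layer, and the number of crossings is at most $s(kN)^2$. Lemma~\ref{lem:crossing} gives $N=O(sn^2)$.
\end{proof}

At most $2tn$ vertices outside $A$ have more than $2t$ neighbors in $A$, since each such vertex has three edges to $A$ in one layer. So for fixed $s$ and $t$, the vertices of $G$ have only $O(n^2)$ distinct neighborhoods in $A$ altogether. The graphs $G_2(n)$ attain this order. Graphs of thickness $t$, in contrast, can have $\binom nt$ distinct neighborhoods in $A$.

\section{Optimal Drawings of the Subset Graphs}

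We will put the $n$ elements on a vertical line, and give each of them a thin strip in each of a small set of directions. A subset can then be placed at any point that lies in one strip from each of its elements. The existence of such points is a covering problem.

Alon, Bukh, and Sudakov~\cite{ABS} constructed sets of $O(n^{1-1/k})$ integers containing a translate of every $k$-element subset of $\{1,\dots,n\}$. One of their methods uses the translation to clear a different block of digits in each element. We adapt it to allow a dilation as well, which clears each block in two elements at once. The additional difficulty is that two nearby elements cannot be moved independently.

\begin{lemma}
\label{lem:slopes}
Fix $k\ge3$. For every $n\ge k$ there is a set $S$ of $O(n^{1-2/k})$ real numbers with the following property. For all integers $1\le i_1<\dots<i_k\le n$, there are real numbers $\alpha$ and $\beta>1$ such that each $\alpha+\beta i_r$ is within $1/4$ of a member of $S$.
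\end{lemma}

\begin{proof}
Put $h=\lfloor k/2\rfloor$, $f=k-h-1$, and $q=k+f$. Note that $1\le f\le h$ and $f<k/2$. We first choose $\alpha$ and $\beta$ for a given tuple, and then count the values that can result.

{\em Normalization.}
Choose $a$ to minimize $i_{a+h}-i_a$, and call $a,\dots,a+h$ the {\em core} indices. Let $D$ be the largest power of two not exceeding $i_{a+h}-i_a$. Put $u_r=i_r-i_a$, and let $w_r$ be the largest power of two not exceeding $\max(D,\abs{u_r})$. Then $D\le w_r\le n$ and $\abs{u_r}<2w_r$, and $w_r=D$ for core indices.

Call the indices $r$ and $r+h$ (modulo $k$) {\em partners}. The $f\le h$ indices outside the core are cyclically consecutive, so no two of them are partners. If $r$ is a core index and $r'$ is a partner of $r$, then
\begin{equation}
\label{eq:apart}
\abs{u_r-u_{r'}}\ge w_{r'}/2.
\end{equation}
To see this, note that $\abs{r-r'}\ge h$, so $\abs{u_r-u_{r'}}\ge D$ by the choice of $a$. This suffices if $w_{r'}\le2D$. Otherwise $\abs{u_{r'}}\ge w_{r'}\ge4D$, while $\abs{u_r}<2D$.

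For such a pair, prescribe values $d(u_r)$ and $d(u_{r'})$ of absolute value at most $\varepsilon w_r$ and $\varepsilon w_{r'}$ respectively. By~\eqref{eq:apart}, the affine function $d$ with these values has slope at most $4\varepsilon$ in absolute value. Consequently, for every index $p$,
\begin{equation}
\label{eq:correction}
\abs{d(u_p)}\le\varepsilon D+4\varepsilon(2w_p+2D)\le17\varepsilon w_p.
\end{equation}
We call $d$ a {\em correction at scale $\varepsilon$}.

{\em Rounding.}
Define scales $1=\varepsilon_0\ge\varepsilon_1\ge\dots\ge\varepsilon_q=1/n$ by
\[
\varepsilon_j=D^{-j/k}\quad(0\le j\le k),
\qquad
\varepsilon_{k+j}=D^{-1}(D/n)^{j/f}\quad(0\le j\le f).
\]
Start with the function $g(u)=(4q+2)u$, and modify it in steps $0,\dots,q-1$. Each step {\em serves} one or two indices. Step $j<k$ serves the partners $j+1$ and $j+1+h$ (modulo $k$). The last $f$ steps serve the indices outside the core, one each. In step $j$, add to $g$ a correction at scale $\varepsilon_j$ that makes $g(u_r)$ a multiple of $\varepsilon_jw_r$ for each index $r$ served. When only one index is served, prescribe the value zero at one of its partners.

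The final function $g$ has slope $\beta\ge2$, and $g(u_r)=\alpha+\beta i_r$ for $\alpha=g(-i_a)$. Let $J_r$ be the set of steps that serve $r$. By~\eqref{eq:correction}, the steps after step $j$ change $g(u_r)$ by at most $17q\varepsilon_{j+1}w_r$ in total. Thus $g(u_r)$ belongs to $U(D,w_r,J_r)$, where
\[
U(D,w,J)=\bigl\{z:\ \abs z\le27qw,\ \ \operatorname{dist}(z,\varepsilon_jw\mathbb Z)\le17q\varepsilon_{j+1}w\text{ for all }j\in J\bigr\}.
\]
Every index is served in exactly two of the first $k$ steps, and every index outside the core is served in one later step.

{\em Counting.}
The set $U=U(D,w,J)$ is covered by $O(1)$ intervals of length $\varepsilon_0w$. An interval of length $\varepsilon_jw$ is covered by $O(\varepsilon_j/\varepsilon_{j+1})$ intervals of length $\varepsilon_{j+1}w$. If $j\in J$, then $O(1)$ such intervals cover its intersection with $U$.

For a core index we stop refining at length $\varepsilon_kD=1$, having used $O(D^{1-2/k})$ intervals. For any other index we continue to length $\varepsilon_qw\le1$, having used $O\bigl(D^{1-2/k}(n/D)^{1-1/f}\bigr)$ intervals. Both bounds are
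\[
O\bigl(n^{1-2/k}(D/n)^\gamma\bigr),\qquad\text{where }\gamma=1/f-2/k>0.
\]
For each $D$ there are $O(1+\log(n/D))$ choices of $w$ and $J$. The sum of $(1+\log(n/D))(D/n)^\gamma$ over all powers of two $D\le n$ is $O(1)$. Hence all values $g(u_r)$, over all tuples, lie in a union of $O(n^{1-2/k})$ unit intervals. Let $S$ consist of the multiples of $1/2$ within distance $1/4$ of this union.
\end{proof}

Let $\Sigma=\{-z:z\in S\}$. Given a subset $\{i_1,\dots,i_k\}$, put $(x,y)=(1/\beta,-\alpha/\beta)$. Dividing the conclusion of Lemma~\ref{lem:slopes} by $\beta$, we find slopes $\sigma_1,\dots,\sigma_k\in\Sigma$ such that
\begin{equation}
\label{eq:strips}
0<x<1\qquad\text{and}\qquad\abs{y-i_r-\sigma_rx}<1/2\quad\text{for }1\le r\le k.
\end{equation}
These conditions survive small perturbations of $(x,y)$.

\begin{lemma}
\label{lem:straight}
For fixed $k\ge3$, we have $\bar\theta(G_k(n))=O(n^{1-2/k})$.
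\end{lemma}

\begin{proof}
Place element $i$ at $(0,i)$, and place each subset at a generic point satisfying~\eqref{eq:strips}. Use one layer for each slope in $\Sigma$, and put the edge from the subset to $i_r$ in layer $\sigma_r$. An edge of layer $\sigma$ incident to element $i$ lies in the convex strip $\abs{y-i-\sigma x}<1/2$. For fixed $\sigma$ these strips are disjoint. Two edges in the same strip share an endpoint and are not collinear, so they do not cross.
\end{proof}

When edges may meet several times, one layer can take on several slopes in succession.

\begin{lemma}
\label{lem:curved}
For fixed $k\ge3$, we have $\theta_s(G_k(n))=O\bigl(1+(n^{k-2}/s)^{1/k}\bigr)$.
\end{lemma}

\begin{proof}
For $s=1$ use Lemma~\ref{lem:straight}. Otherwise let $b=\lfloor(s/2)^{1/k}\rfloor$. Cover $\Sigma$ by $b$ lists of $p=\lceil\abs\Sigma/b\rceil$ slopes each, allowing repetitions. Number the sequences of $k$ lists from $0$ to $b^k-1$.

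We use $kp$ layers $\ell=(r,a)$, where $1\le r\le k$ and $1\le a\le p$. Let $\varphi_\ell$ be the function on $[0,2b^k]$ that vanishes at even integers, has slope $\sigma$ on $[2j,2j+1]$, and has slope $-\sigma$ on $[2j+1,2j+2]$. Here $\sigma$ is the $a$th slope in the $r$th list of sequence $j$.

Place element $i$ at $(0,i)$. For each subset, take a generic $(x,y)$ satisfying~\eqref{eq:strips}, and choose a sequence $j$ whose $r$th list contains $\sigma_r$ for every $r$. Place the subset at $(x',y)$, where $x'=2j+x$. Assign its edge to $i_r$ to a layer $\ell=(r,a)$ that has slope $\sigma_r$ on $[2j,2j+1]$. Draw this edge as the graph of
\[
\xi\mapsto i_r+\varphi_\ell(\xi)+\eta\,\xi/x'\quad(0\le\xi\le x'),
\qquad\text{where }\eta=y-i_r-\sigma_rx.
\]
Since $\abs\eta<1/2$, edges of one layer at different elements are disjoint. Edges of one layer at the same element have different values of $\eta/x'$, so they meet only at that element.

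Perturb the heights of the bends slightly, so that no segments overlap and no edge passes through a vertex other than its endpoints. The layers remain free of crossings. All bends have integer abscissas, so two edges meet at most once over each unit interval, and at most $2b^k\le s$ times in all. The number of layers is $kp=O(1+\abs\Sigma/b)$, as required.
\end{proof}

\section{Graphs of Bounded Degree}

Fix $\Delta\ge5$, let $N$ be large with $\Delta N$ even, and put $e=\Delta N/2$. Call a $\Delta$-regular graph on $N$ vertices {\em compressible} if there are a partition of its vertices into at most $\sqrt N$ parts and a set $P$ of pairs of parts with the following two properties. A part may be paired with itself.
\begin{enumerate}
\item At most $10^{-6}N^{2-1/\Delta}$ pairs of vertices span a pair in $P$.
\item All but at most $e/\log N$ edges span a pair in $P$.
\end{enumerate}

\begin{lemma}
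\label{lem:quotient}
There is an absolute constant $c>0$ such that every $\Delta$-regular graph $G$ on $N$ vertices with $\sqrt s\,\theta_s(G)<cN^{1/4-1/\Delta}/\log N$ for some $s$ is compressible.
\end{lemma}

\begin{proof}
Take a drawing with $t=\theta_s(G)$ layers in which any two edges meet at most $s$ times. It has at most $se^2$ crossings. Apply Lemma~\ref{lem:cluster} to all vertices, with $K=\lceil\sqrt N\rceil$. We obtain $m\le\sqrt N$ trees, which partition the vertices into parts of size $O(\sqrt N)$, and $Y=O(e\sqrt s\,N^{1/4})$. Hence there is an integer $L\ge2$ with
\[
L=O\bigl(\sqrt s\,N^{1/4}\log N\bigr)
\]
such that at most $e/\log N$ edges meet more than $L$ trees. Call the other edges {\em light}.

We claim that the light edges of one layer join at most $12mL$ pairs of distinct trees. The argument is the sampling method of Clarkson and Shor~\cite{CS}. Suppose that they join $R$ pairs, and choose one light edge for each pair. Select each tree independently with probability $1/L$. Keep a chosen edge if the two trees containing its endpoints are selected and no other tree that it meets is selected. This happens with probability at least $L^{-2}(1-1/L)^L\ge1/(4L^2)$.

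Shorten each kept edge to a subarc that joins its two trees and is otherwise disjoint from them, and contract the selected trees. The result is a simple planar graph, which has at most three times as many edges as vertices. Taking expectations gives $R/(4L^2)\le3m/L$, proving the claim.

Let $P$ consist of the pairs joined by light edges, together with the pairs of equal parts. Then $\abs P\le12tmL+m$, and each member of $P$ is spanned by $O(N)$ pairs of vertices. The total is $O(t\sqrt s\,N^{7/4}\log N)$ pairs of vertices, which is at most $10^{-6}N^{2-1/\Delta}$ when $c$ is small enough.
\end{proof}

\begin{lemma}
\label{lem:count}
For large $N$, at most a $2^{-e}$ fraction of the labeled $\Delta$-regular graphs on $N$ vertices are compressible.
\end{lemma}

\begin{proof}
There are at most $N^{N/2}$ choices for the partition and at most $2^N\le2^e$ choices for $P$. Put $p=10^{-6}N^{-1/\Delta}$. Given these choices, we classify the possible edge sets by the number $j$ of edges that do not span a pair in $P$. Their total number is at most
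\[
\sum_{j\le e/\log N}\frac{(pN^2)^{e-j}}{(e-j)!}\cdot\frac{N^{2j}}{j!}
\le\frac{N^{2e}}{e!}\,2^e\,p^{\,e-e/\log N}.
\]
We have $e!\ge(e/3)^e$, so $N^{2e}/e!\le(6N/\Delta)^e$. Also $p^{\,e-e/\log N}\le10^{-3e}N^{-N/2}2^e$. Multiplying, there are at most
\[
\bigl(48\cdot10^{-3}N/\Delta\bigr)^e\le2^{-e}\bigl(N/(3\Delta)\bigr)^e
\]
compressible graphs. For large $N$, the number of labeled $\Delta$-regular graphs is at least $(N/(3\Delta))^e$; see~\cite{BMW}.
\end{proof}

\section{Simple Drawings That Cannot Be Straightened}

It remains to construct many graphs of bounded simple thickness. We let curves follow the lines of a grid and make small detours around its points. Fox, Pach, and Suk~\cite{FPS} used a related device to construct many intersection graphs of pseudo-segments.

\begin{lemma}
\label{lem:many}
For even $m$ and $N=80m^2$, at least $N^{5N-o(N)}$ labeled graphs on $N$ vertices have simple thickness at most $40$.
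\end{lemma}

\begin{proof}
Take the vertex set $\{1,\dots,m\}\times\{1,\dots,80m\}$. For integers $1\le\sigma\le40$ and $1\le a\le40m$, the line $y=a+\sigma x$ contains $m$ vertices. Choose a perfect matching on the vertices of each of these $1600m$ lines. Different choices give different graphs, and their number is
\[
\bigl((m-1)!!\bigr)^{1600m}=m^{(800-o(1))m^2}=N^{5N-o(N)}.
\]

To draw such a graph, number the edges on each line from $1$ to $m/2$. For a given line, let $\psi(x)$ be the number of the edge that covers its vertex with abscissa $x$, and extend $\psi$ linearly between integers. Draw edge $j$, between its endpoints, along the curve
\[
y=a+\sigma x+\frac{j-\psi(x)}{2m},
\]
and put it in layer $\sigma$. This curve stays within vertical distance $1/4$ of the line, and its slope stays within $1/4$ of $\sigma$. It contains no vertices except the endpoints of edge $j$.

Curves from the same line are distinct vertical translates of each other, and curves from different parallel lines lie in disjoint strips. So no layer has a crossing. For two edges in different layers, the difference of their heights is strictly monotone in $x$, so they have at most one common point.
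\end{proof}

\section{Conclusions}

We have found the order of growth of $\bar\theta(G_k(n))$, and the exact order of the tradeoff between layers and repeated crossings for these graphs. The gap between thickness and geometric thickness splits at simple thickness into two gaps, both unbounded. Several questions are left open:

\begin{enumerate}
\item
Do graphs of thickness two have bounded simple thickness? Any two planar graphs on one vertex set can be drawn simultaneously with at most three bends per edge~\cite{EK}, so $\theta_{16}(G)\le2$ for these graphs. A negative answer would therefore need an argument that distinguishes one crossing per pair from a bounded number.

\item
More generally, can $\theta_1$ be bounded by a function of $\theta_s$, for each fixed $s$?

\item
What is the simple thickness of a random $\Delta$-regular graph? We do not expect the exponent $1/4-1/\Delta$ in Theorem~\ref{thm:regular} to be optimal.

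\item
Corollary~\ref{cor:quasi} concerns graphs that can be drawn without four pairwise crossing edges. If a graph can be drawn without three pairwise crossing edges, does it have a simple drawing in which the largest set of pairwise crossing edges has bounded size?

\item
Does $n^{-1/3}\bar\theta(G_3(n))$ converge, and if so, does $n^{-1/3}\theta_1(G_3(n))$ have the same limit?
\end{enumerate}

\raggedright
\end{document}
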